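\documentclass{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
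\newcommand{\rH}{\mathrm{H}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\Kum}{\operatorname{Kum}}
\newenvironment{spmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\title{Uniqueness of finite slope $p$-adic $L$-functions for automorphic representations of $\GL_{2n}$ with Shalika models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the $p$-adic $L$-function of a non-critically refined cohomological cuspidal representation of symplectic type on $\GL_{2n}$ over a totally real field to all abelian extensions of that field. We bound it, uniformly in the tame conductor, by a norm which keeps apart the slopes at the different primes above $p$, and we find exactly which of its values are then determined by the complex critical values. On the cyclotomic line all of them are if, and only if, the sum of the slopes which are at least $1$ is less than the number of critical integers. The earlier criterion required this of the sum of all the slopes. When each slope is less than $1$ the function is unique independently of Leopoldt's conjecture, and we deduce results on trivial zeros and on the non-vanishing of central twists.
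\end{abstract}

\maketitle

\section*{Introduction}

The $p$-adic Birch--Swinnerton-Dyer conjecture and the main conjectures of Iwasawa theory concern the derivatives and the zeros of a $p$-adic $L$-function. They bear on complex $L$-values only to the extent that these values determine the function. For modular forms of small slope this is guaranteed by Amice--V\'elu \cite{AV} and Vishik \cite{Vis}. Over totally real fields their argument fails in the simplest cases. If an elliptic curve over a real quadratic field is supersingular at both primes above a split prime $p$, then the growth allowed for its $p$-adic $L$-function is that of the logarithm, and adding a multiple of the logarithm changes no interpolated value.

We take up this problem for a regular algebraic cuspidal automorphic representation $\pi$ of symplectic type (RASCAR) on $\GL_{2n}$ over a totally real field $F$, of weight $\lambda$. A refinement $\widetilde\pi$ provides, for each $\fp$ in the set $S_p$ of primes above $p$, a representation $\vartheta_\fp$ of $\GL_n(F_\fp)$ and a slope $r_\fp\geqslant0$. When $\pi$ is parahoric spherical everywhere and $\widetilde\pi$ is regular and non-critical, Dimitrov and Jorza \cite[Thm.~1]{DJ} construct a distribution of growth $h_p=\sum_\fp r_\fp$ which interpolates the critical values of the twists of $\pi$ of $p$-power conductor. It is known to be unique on the cyclotomic line if $h_p<\#\Crit(\lambda)$, and unique altogether if Leopoldt's conjecture holds as well \cite[Thm.~A]{BDW}. If $h_p\geqslant\#\Crit(\lambda)$, these two properties never characterize it.

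In this paper we strengthen their theorem and determine exactly when the stronger statement characterizes the $p$-adic $L$-function. For a finite set $T$ of primes not dividing $p$, let $\Gal_{Tp}$ be the Galois group of the maximal abelian extension of $F$ unramified outside $Tp\infty$. For a function $f$ on this group we define in \S\ref{ss:statement} and \S\ref{ss:setup} a norm $\|f\|_r$, which measures $r_\fp$ derivatives along $\cO_\fp^\times$ for each $\fp$. Write $L(\pi_v,s+\frac12)=P_v(q_v^{-s})^{-1}$ and fix an isomorphism $\C\simeq\overline\Q_p$.

\begin{theorem}\label{t:main}
Let $\pi$ be a RASCAR with arbitrary ramification, and let $\widetilde\pi$ be a non-critical refinement with slopes $r=(r_\fp)$. There is a family of distributions $\cL_T$ on the groups $\Gal_{Tp}$ with the following properties.
\begin{enumerate}
\item[(i)] For every finite order character $\chi$ of $\Gal_{Tp}$ and every $j\in\Crit(\lambda)$,
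\[\cL_T(\chi\chi_{\cyc}^j)=e_\infty(\chi,j)\prod_{\fp\in S_p}e_\fp(\chi,j)\cdot\frac{L^{(T)}\big(\pi\otimes\chi,j+\frac12\big)}{\Omega^\epsilon}.\]
\item[(ii)] There is a constant $c_0$, independent of $T$, such that $|\cL_T(f)|\leqslant c_0\|f\|_r$ for all $f$.
\item[(iii)] For all but finitely many primes $v$, for every $T\not\ni v$ and every continuous character $\kappa$ of $\Gal_{Tp}$,
\[\cL_{T\cup\{v\}}(\kappa)=P_v(\kappa(\varpi_v))\,\cL_T(\kappa).\]
\end{enumerate}
Here $L^{(T)}$ is the finite $L$-function without its factors at $T$, and $e_\fp(\chi,j)$ is the value at $s=j+\frac12$ of the entire function $\gamma(s,\vartheta_\fp\otimes\chi_\fp,\psi_\fp)^{-1}L(\pi_\fp\otimes\chi_\fp,s)^{-1}$. The non-zero archimedean factor $e_\infty$ and the period $\Omega^\epsilon$ depend only on $j$ and $\chi_\infty$ (see \S\ref{ss:setup}).
\end{theorem}

The bound (ii) implies admissibility of growth $h_p$, so the case $T=\emptyset$ contains the theorem of \cite{DJ}. Put
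\[I=\{\fp\in S_p: r_\fp\geqslant1\},\qquad R=\sum_{\fp\in I}r_\fp .\]
The \emph{weights} of a character $\kappa$ are the numbers $s_\sigma$, indexed by the embeddings $\sigma:F\to\overline\Q_p$, such that $\kappa(x)=\prod_\sigma\sigma(x)^{s_\sigma}$ for $x$ near $1$ in $\cO_p^\times=\prod_\fp\cO_\fp^\times$. Given a non-empty finite set $\cC$ of consecutive integers, we say that $\kappa$ is \emph{accessible from $\cC$} if its weights at the embeddings lying above $I$ all equal one number $s$, and either $R<\#\cC$ or $s\in\cC$. If $I=\emptyset$, every character is accessible.

\begin{theorem}\label{t:unique}
Let $\kappa$ be a continuous character of $\Gal_{Tp}$. If $\kappa$ is accessible from $\Crit(\lambda)$, then all families satisfying \textup{(i)--(iii)} have the same value $\cL_T(\kappa)$, and this value is a $p$-adic limit of finite linear combinations of twisted critical values of $\pi$. If $\kappa$ is not accessible and $T=\emptyset$, then every element of $\overline\Q_p$ is the value at $\kappa$ of such a family. In particular:
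\begin{enumerate}
\item[(a)] the restriction of $\cL_\emptyset$ to the cyclotomic line is determined by \textup{(i)--(iii)} if, and only if, $R<\#\Crit(\lambda)$;
\item[(b)] if $r_\fp<1$ for all $\fp$, the whole family is unique, whether or not Leopoldt's conjecture holds.
\end{enumerate}
\end{theorem}

Primes of slope less than $1$ thus play no role in the criterion, however many there are. For instance, (b) applies to a modular elliptic curve over $F$ with good reduction above a totally split $p$, for which $h_p$ can be as large as $[F:\Q]/2$ while $\#\Crit(\lambda)=1$. To our knowledge this is new even for $n=1$.

\begin{corollary}\label{c:applications}
In Theorem~\ref{t:main} assume that $r_\fp<1$ for all $\fp$.
\begin{enumerate}
\item[(a)] If $e_\fp(\chi,j)=0$ for $e$ of the primes $\fp$, then $s\mapsto\cL_T(\chi\chi_{\cyc}^j\langle\chi_{\cyc}\rangle^s)$ vanishes to order at least $e$ at $s=0$.
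\item[(b)] If the centre of $L(\pi,s)$ is critical and $\#\Crit(\lambda)\geqslant2$, then the central value of $L(\pi\otimes\chi,s)$ is non-zero for infinitely many finite order characters $\chi$.
\end{enumerate}
\end{corollary}

The interpolation of Friedberg--Jacquet integrals goes back to Ash--Ginzburg \cite{AG}. It was developed in \cite{Geh,DJR,LS} under ordinarity conditions, and in \cite{BDW,BDGJW,Wil,DJ} in finite slope. Arbitrary tame level is already allowed in \cite{BDW}, and for $T=\emptyset$ our construction is a reformulation of theirs. What is new in Theorem~\ref{t:main} is (ii) and (iii). Loeffler \cite{Loe} introduced distributions with a separate order in each variable and used them to prove uniqueness over imaginary quadratic fields, where the unit group is finite. He also showed that for a totally real field and a fixed tame conductor the classical condition is essentially optimal. Tame variation has been used for non-vanishing by Kriz--Nordentoft \cite{KN} and Fischer--Nordentoft \cite{FN}. For Hilbert modular forms, results stronger than Corollary~\ref{c:applications}(a) are proved in \cite{Spi,BDJ}. Part (b) extends the existence of non-vanishing twists from the ordinary case \cite{DJR} (see also \cite{Roc}); the classical argument needs $h_p<1$.

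The obstacle to uniqueness is that the global units reduce $\cO_p^\times$ to a group which is conjecturally one-dimensional, and along which the slopes add up. We remove the units with auxiliary primes, as in Chevalley's theorem \cite{Che} and the Taylor--Wiles method. Sen's theorem allows us to choose these primes with Euler factors bounded away from zero. To pass to the limit we need the bound (ii), which involves decompositions of $f$ into pieces that are not invariant under the units. We obtain it by lifting the overconvergent eigenclass to cohomology with tempered coefficients, and by evaluating this single class on cycles of every tame conductor.

\begin{remark}
One would like uniqueness for every refinement of non-critical slope, that is, whenever $r_\fp<1+\lambda_{\sigma,n}-\lambda_{\sigma,n+1}$ for all $\sigma$ above $\fp$. Theorem~\ref{t:unique} proves this when $\lambda_{\sigma,n}=\lambda_{\sigma,n+1}$ for all $\sigma$, and shows that it is false in general for the properties (i)--(iii). A weight $4$ newform with $a_p=0$, base changed to a real quadratic field in which $p$ splits, has $r=(\frac32,\frac32)$ and $R=\#\Crit(\lambda)=3$. When there is only one prime above $p$, the criterion in Theorem~\ref{t:unique}(a) is the classical one. We keep the non-criticality hypothesis of \cite{DJ}, and we do not compute the leading term at a trivial zero.
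\end{remark}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Test vectors in the Shalika model}\label{s:local}

In this section we construct the local vectors which will appear in the interpolation formula.

Let $\pi$ be the component of a RASCAR at a finite place $v$. Write $\cO$, $\varpi$ and $q$ for the integers, a uniformizer and the residue cardinality of $F_v$, and let $\varpi^{-\delta}\cO$ be the largest ideal on which the additive character $\psi$ is trivial. Put $u(X)=\begin{spmatrix}1&X\\&1\end{spmatrix}$. We identify $\pi$ with its Shalika model, a space of functions satisfying $W(\diag(h,h)u(X)g)=\eta(\det h)\psi(\tr X)W(g)$. For $g\in\GL_n(F_v)$ set $W[g]=W(\diag(g,1))$, so that
\begin{equation}\label{eq:kirillov}
(u(X)W)[g]=\psi(\tr gX)\,W[g].
\end{equation}
The zeta integral is $\zeta(s,W,\chi)=\int W[g]\chi(\det g)|\det g|^{s-1/2}dg$. By \cite[Prop.~3.1, 3.2]{FJ} it converges for $\mathrm{Re}(s)\gg0$ and is an entire multiple of $L(\pi\otimes\chi,s)$. Moreover there is a vector $W^0$ with $\zeta(s,W^0,\chi)=L(\pi\otimes\chi,s)$ for all unramified $\chi$, which is spherical if $\pi$, $\eta$ and $\psi$ are unramified.

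\subsection{Places away from $p$}
Let $\Lambda=\varpi^mM_n(\cO)$ be such that $u(\Lambda)$ fixes $W^0$. Give its dual lattice $\Lambda^\perp$ volume $1$, and put
\[\cY=\{Y\in\Lambda^\perp:\det Y\in\cO^\times\},\qquad c_\chi(X)=\int_\cY\chi(\det Y)^{-1}\psi(-\tr XY)\,dY.\]
The function $c_\chi$ has finite support on $M_n(F_v)/\Lambda$.

\begin{lemma}\label{l:tame}
For every character $\chi$, the vector $W^\chi=\sum_{X\bmod\Lambda}c_\chi(X)u(X)W^0$ satisfies $\zeta(s,W^\chi,\chi)=1$.
\end{lemma}
\begin{proof}
By \eqref{eq:kirillov}, $W^0[g]$ vanishes for $g\notin\Lambda^\perp$, and Fourier inversion gives $W^\chi[g]=\one_\cY(g)\chi(\det g)^{-1}W^0[g]$. The zeta integral is therefore $\int_{|\det g|=1}W^0[g]dg$. This is the constant coefficient of $L(\pi,s)$ as a series in $q^{-s}$.
\end{proof}

\subsection{Places above $p$}\label{ss:refinement}
Now let $v\mid p$. Put $t=\diag(p1_n,1_n)$ and $U=\sum_{Z\in M_n(\cO/p)}u(Z)t$. We use $p$ in place of $\varpi$, which multiplies the usual slopes by the ramification index.

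\begin{definition}\label{d:refinement}
A \emph{refinement} of $\pi$ consists of an irreducible smooth representation $\vartheta$ of $\GL_n(F_v)$ and a $U$-eigenvector $\widetilde W\in\pi^{u(M_n(\cO))}$ such that
\[\widetilde W[g]=\one_{\varpi^{-\delta}M_n(\cO)}(g)\,c(g)\,|\det g|^{n/2}\]
for a matrix coefficient $c$ of $\vartheta$ with $c(1)=1$. By \eqref{eq:kirillov} the eigenvalue is $\alpha=\omega_\vartheta(p)|p|^{-n^2/2}$.
\end{definition}

Choose $m\geqslant1$ and a group $C$ with $1+\varpi^mM_n(\cO)\subset C\subset\GL_n(\cO)$, on which $c$ and $\eta\circ\det$ equal $1$, such that $\widetilde W$ is fixed by
\[K_v=\left\{\begin{spmatrix}a&b\\c'&d\end{spmatrix}\in\GL_{2n}(\cO): a,d\in C,\ c'\equiv0\bmod\varpi^m\right\}.\]
One can always take $C=1+\varpi^mM_n(\cO)$ with $m$ large. The parahoric subgroup $J$ corresponds to $m=1$ and $C=\GL_n(\cO)$. The regular refinements of Dimitrov and Jorza satisfy the hypotheses of the next lemma \cite[\S\S3.1--3.2]{DJ}.

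\begin{lemma}
Suppose that $W\in\pi^J$ spans an eigenspace of $[J\diag(\varpi,1)J]$ with non-zero eigenvalue, and that $W[\varpi^{-\delta}]\neq0$. Then a multiple of $W$ defines a refinement with $\vartheta$ unramified.
\end{lemma}
\begin{proof}
The function $W[\cdot]$ is supported in $\varpi^{-\delta}M_n(\cO)$. For $k\in\GL_n(\cO)$ we have $W[gk]=W[g]$ and $W[kg]=\eta(\det k)W[g]$, and taking $g=\varpi^{-\delta}$ shows that $\eta$ is unramified. For $a\in M_n(\cO)\cap\GL_n(F_v)$, the operators $\int_Jk\diag(a,1)dk$ on $\pi^J$ multiply like the corresponding elements of the spherical Hecke algebra of $\GL_n$. Hence they commute, and they act on $W$ by the values $\omega(a)$ of a zonal spherical function. Evaluating at $\diag(\varpi^{-\delta},1)$ with the Iwahori factorization of $J$ gives $W[\varpi^{-\delta}a]=\omega(a)W[\varpi^{-\delta}]$. Take $c=\omega|\det|^{-n/2}$.
\end{proof}

Versions of the following computation appear in \cite[\S9]{BDGJW} and \cite{LS}.

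\begin{proposition}\label{p:wild}
For a character $\chi$ and $b$ large, put $\widetilde W^\chi=\alpha^{-b}\sum_{Z\in C\bmod p^b}\chi(\det Z)u(-Z)t^b\widetilde W$. Then
\[\zeta(s,\widetilde W^\chi,\chi)=c_1\,\gamma(s,\vartheta\otimes\chi,\psi)^{-1},\]
where $c_1>0$ is independent of $\chi$, $s$ and $b$.
\end{proposition}
\begin{proof}
Let $\varphi=\one_C\cdot\chi\circ\det$ and $\check\varphi(g)=\int\varphi(Z)\psi(-\tr gZ)dZ$, where $M_n(\cO)$ has volume $1$. We have
\[\widetilde W[p^bg]=(\alpha|p|^{n^2})^b\,\one_{p^{-b}\varpi^{-\delta}M_n(\cO)}(g)\,c(g)|\det g|^{n/2},\]
so \eqref{eq:kirillov} gives $\widetilde W^\chi[g]=\check\varphi(g)c(g)|\det g|^{n/2}$. Thus $\zeta(s,\widetilde W^\chi,\chi)$ is a Godement--Jacquet integral for $\vartheta\otimes\chi$. By the functional equation \cite[Thm.~3.3]{GJ}, its product with $\gamma(s,\vartheta\otimes\chi,\psi)$ is a fixed positive multiple of
\[\int\varphi(g)c(g^{-1})\chi(\det g)^{-1}|\det g|^{1-s+(n-1)/2}dg=\operatorname{vol}(C).\qedhere\]
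\end{proof}

In particular the function defining $e_\fp(\chi,j)$ is entire.

\section{Approximation of characters in the norm of order $r$}\label{s:approx}

This section contains the $p$-adic analysis behind Theorem~\ref{t:unique}. Functions take values in a finite extension $L$ of $\Q_p$, enlarged when necessary.

\subsection{Statement of the local result}\label{ss:statement}
Let $X=\prod_\fp X_\fp$ be a free module of finite rank over $\cO_p=\prod_\fp\cO_\fp$, and choose $\Z_p$-coordinates on each $X_\fp$. For $\beta\in\N^{S_p}$ put $p^\beta=(p^{\beta_\fp})\in\cO_p$. Let $\cA_\beta(X)$ be the space of functions $f$ such that, for each $x$, the function $y\mapsto f(x+p^\beta y)$ is a convergent power series on $X$. Let $|f|_\beta$ be the largest of the Gauss norms of these series. For $r\in\R_{\geqslant0}^{S_p}$ and $f$ locally analytic, set
\[\|f\|_r=\inf\Big\{\max_\beta p^{r\cdot\beta}|f_\beta|_\beta\ :\ f=\sum_\beta f_\beta\text{ a finite sum with }f_\beta\in\cA_\beta(X)\Big\}.\]
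This is a form of the norms of \cite{Col,Loe}. It follows from the definition that
\begin{equation}\label{eq:norm}
\sup|f|\leqslant\|f\|_r,\qquad\|fg\|_r\leqslant\|f\|_r\|g\|_r,\qquad\|f\circ\varphi\|_r\leqslant\|f\|_r
\end{equation}
for every polynomial map $\varphi$ with coefficients in $\cO_p$. Functions on $\cO_p^\times$ are extended by zero to $\cO_p$, and their norm is invariant under multiplicative translation. We write $1_\Xi\in\N^{S_p}$ for the indicator of $\Xi\subset S_p$, and $\Nm$ for the norm to $\Q_p$.

\begin{theorem}\label{t:local}
Let $\cC$ be a set of $k\geqslant1$ consecutive integers. Let $\cB$ be the span of the characters $\chi\Nm^j$ of $\cO_p^\times$, with $\chi$ of finite order and $j\in\cC$. Let $\xi$ be a continuous character of $\cO_p^\times$.
\begin{enumerate}
\item If $\xi$ is accessible from $\cC$, it is a limit of elements of $\cB$ for $\|\cdot\|_r$.
\item Otherwise there is a $\|\cdot\|_r$-bounded linear form $\mu$ on the locally analytic functions on $\cO_p^\times$ with $\mu(\cB)=0$ and $\mu(\xi)\neq0$.
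\end{enumerate}
\end{theorem}

\subsection{Mahler expansions}
For a multi-index $m=(m_{\fp,i})$, let $\binom xm$ be the product of the binomial polynomials in the coordinates, and put $|m_\fp|=\max_im_{\fp,i}$. By Amice's theorem (see \cite[\S I.4]{Col}), the $\binom xm$ form an orthogonal basis of every $\cA_\beta(X)$, and
\begin{equation}\label{eq:amice}
\Big|\binom xm\Big|_\beta=\prod_{\fp,i}\big|\lfloor m_{\fp,i}/p^{\beta_\fp}\rfloor!\big|^{-1}.
\end{equation}

\begin{lemma}\label{l:mahler}
The norm $\|\sum_ma_m\binom xm\|_r$ is equivalent to $\sup_m|a_m|\prod_\fp(1+|m_\fp|)^{r_\fp}$.
\end{lemma}
\begin{proof}
Put $w(m)=\min_\beta p^{r\cdot\beta}|\binom xm|_\beta$. Orthogonality gives $\|f\|_r\geqslant\sup|a_m|w(m)$. For the reverse inequality, note that a far tail of the series is small in any $\cA_\beta(X)$ containing $f$, and assign each remaining term to its best $\beta$.

Now $w(m)$ is a product over $\fp$. Fix $\fp$ and put $M=|m_\fp|$. Taking the least $b$ with $p^b>M$ bounds the factor at $\fp$ by $(p(1+M))^{r_\fp}$. For any $b$, putting $i=\lfloor M/p^b\rfloor$, we have $p^{br_\fp}|i!|^{-1}\geqslant(1+M)^{r_\fp}(1+i)^{-r_\fp}|i!|^{-1}\gg(1+M)^{r_\fp}$.
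\end{proof}

\subsection{Proof of Theorem~\ref{t:local}}
(1) Let $\fp\notin I$ and let $g$ be a locally analytic function of $x_\fp$ alone. Replacing $g$ by one of its values on each class modulo $p^b$ produces an error with $|\cdot|_{b1_\fp}=O(p^{-b})$, hence with $\|\cdot\|_r=O(p^{(r_\fp-1)b})$. So $g$ is a limit of locally constant functions. The space $\cB$ is stable under multiplication by locally constant functions, so by \eqref{eq:norm} its closure is stable under multiplication by $g$.

Write $\xi=\xi_I\prod_{\fp\notin I}\xi_\fp$, and let $\Nm_I$ be the product of the local norms at $I$. By the above, the closure of $\cB$ contains
\[c\cdot\Nm_I^j\cdot\prod_{\fp\notin I}\xi_\fp\qquad(j\in\cC,\ c\text{ locally constant on }\cO_p^\times).\]
This settles the cases $I=\emptyset$ and $s\in\cC$. Suppose that $R<k$, and let $j_1=\min\cC$. For $b$ large we have $\xi_I(x)=\xi_I(x_0)y^s$ on the class of $x_0$ modulo $p^b$, where $y=\Nm_I(x/x_0)$. Replace $y^s$ by
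\[y^{j_1}\sum_{i<k}\binom{s-j_1}{i}(y-1)^i,\]
which is a combination of the $y^j$ with $j\in\cC$. Since $y-1$ has Gauss norm at most $p^{-b}$, the error has $|\cdot|_{b1_I}=O(p^{-kb})$. Hence it has $\|\cdot\|_r=O(p^{(R-k)b})$, which tends to $0$.

(2) For $Y\in F_\fp$ let $\partial_Y$ be the derivation $f(x)\mapsto\frac{d}{d\varepsilon}f(x(1+\varepsilon Y))|_{\varepsilon=0}$. We have $|\partial_Yf|_\beta\ll p^{\beta_\fp}|f|_\beta$, and therefore
\begin{equation}\label{eq:derivative}
\|\partial_Yf\|_{r'-1_\fp}\ll\|f\|_{r'}\qquad\text{whenever }r'_\fp\geqslant1.
\end{equation}
If the weights of $\xi$ above $I$ are not all equal, choose $Y\in\prod_{\fp\in I}F_\fp$ of trace zero with $\sum_\sigma s_\sigma\sigma(Y)\neq0$. Then $\mu(f)=(\partial_Yf)(1)$ has the required properties.

It remains to treat the case where these weights equal $s\notin\cC$ and $R\geqslant k$. For each $\fp\in I$ choose $Y_\fp\in F_\fp$ of trace $1$. Let $\mathcal N$ be the space of $f$ for which $\partial_{Y_\fp}f$ is independent of $\fp\in I$, and denote this common derivative by $\partial f$. The space $\mathcal N$ is stable under $\partial$, and contains $\cB$ and $\xi$. We claim that
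\begin{equation}\label{eq:claim}
|(\partial^if)(1)|\ll\|f\|_r\qquad(f\in\mathcal N,\ 0\leqslant i\leqslant\lfloor R\rfloor).
\end{equation}
Let $\mathbf c$ be a vector with non-negative entries of sum $1$, supported on $I$, and suppose that $r'\geqslant1$ on $I$. Since $\prod_\fp(1+|m_\fp|)^{-\mathbf c_\fp}\leqslant\max_{\fp\in I}(1+|m_\fp|)^{-1}$, Lemma~\ref{l:mahler} and \eqref{eq:derivative} give
\[\|\partial f\|_{r'-\mathbf c}\ll\max_{\fp\in I}\|\partial f\|_{r'-1_\fp}\ll\|f\|_{r'}.\]
If $\lfloor R\rfloor>\#I$, apply this $\lfloor R\rfloor-\#I$ times with $\mathbf c_\fp=(r_\fp-1)/(R-\#I)$. The exponents remain at least $1$ on $I$ throughout. Then apply \eqref{eq:derivative} once at each $\fp\in I$. This proves \eqref{eq:claim}.

The form $f\mapsto\big(\prod_{j\in\cC}(\partial-j)f\big)(1)$ is thus bounded on $\mathcal N$. It kills $\cB$ and takes the value $\prod_j(s-j)\neq0$ at $\xi$. It is defined over $\Q_p$, so the Hahn--Banach theorem extends it to the required $\mu$.\qed

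\section{$p$-adic $L$-functions over the maximal abelian extension}\label{s:global}

We first fix the global notation, following \cite{DJR,BDW}. We then lift the eigenclass of $\widetilde\pi$ to tempered coefficients and evaluate it on cycles.

\subsection{The automorphic setup}\label{ss:setup}
Let $G=\GL_{2n}$ over $F$, with centre $Z_G$ and Siegel parabolic $Q=HN$, where $H=\GL_n\times\GL_n$. Put $\nu(h_1,h_2)=\det h_1/\det h_2$, and let $\A$ be the adeles of $F$. Let $V$ and $V^H$ be the algebraic representations of highest weight $\lambda$ of the restrictions of scalars of $G$ and $H$. The RASCAR $\pi$ is cohomological with respect to $V^\vee$, where $\lambda_{\sigma,i}+\lambda_{\sigma,2n+1-i}=\sw$. It has an $(\eta,\psi)$-Shalika model with $\eta=\eta_0|\cdot|^\sw$ and $\eta_0$ of finite order. We have
\[\Crit(\lambda)=\{j\in\Z:-\lambda_{\sigma,n}\leqslant j\leqslant-\lambda_{\sigma,n+1}\text{ for all }\sigma\}.\]
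A refinement $\widetilde\pi$ is a refinement of $\pi_\fp$ for each $\fp\in S_p$. Its slopes are $r_\fp=v_p(\alpha_\fp^\circ)$, where $\alpha_\fp^\circ=\lambda(t_\fp)\alpha_\fp$.

We view $\Gal_{Tp}$ as a quotient of $\A_f^\times/F_+^\times$, with uniformizers corresponding to geometric Frobenius elements, so that $\chi_{\cyc}(x)=|x|\Nm(x_p)$. Put $\hat\eta=\eta_0\chi_{\cyc}^\sw$. A \emph{test function} on $\Gal_{Tp}$ is invariant under an open subgroup of $\prod_{v\in T}\cO_v^\times$ and locally analytic along $\cO_p^\times$. Its norm $\|f\|_r$ is the maximum over $y$ of the norms of the functions $x\mapsto f(yx)$ on $\cO_p^\times$.

Fix a level $K=\prod K_v$. At $v\mid p$ it is the group of \S\ref{ss:refinement}. Elsewhere $K_v$ is the principal congruence subgroup of level $\varpi_v^{m_v}$, with $m_v=0$ for almost all $v$, chosen to fix $W_v^0$ and so that $\eta(\det k_2)=1$ for $k\in K_H=K\cap H(\A_f)$. We take $\Lambda_v=\varpi_v^{m_v}M_n(\cO_v)$. Let $X_G$ be the quotient of $G_\infty^\circ$ by $K_\infty^\circ=(\mathrm{SO}_{2n}\R_{>0})^{[F:\Q]}$, and let
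\[S_K=G(F)^+\backslash\big(X_G\times G(\A_f)/K\big).\]
After shrinking $K$ away from $p$, every stabilizer equals $Z_G(F)\cap K$ and consists of totally positive units. This level stays the same for all $T$.

\subsubsection*{Coefficients}
Let $\cA_\beta=\cA_\beta(M_n(\cO_p))\otimes V^H$, normed using an integral model of $V^H$, and let $\cA=\bigcup_\beta\cA_\beta$. An element $k=\begin{spmatrix}a&b\\c&d\end{spmatrix}$ of $K_p$ acts isometrically on each $\cA_\beta$ by
\[(kf)(Z)=(a+Zc,\,d-cZ')\cdot f(Z'),\qquad Z'=(a+Zc)^{-1}(b+Zd).\]
We also put $(t_\fp^{-1}*f)(Z)=f(p^{1_\fp}Z)$. Algebraic induction embeds $V$ in $\cA_0$ as a space of polynomials, on which $t_\fp^{-1}*$ is $\lambda(t_\fp)$ times the algebraic action of $t_\fp^{-1}$. The monoid generated by $K_p$ and the $t_\fp$ acts on the continuous duals $\cD$ of $\cA$ and $\cD_0$ of $\cA_0$. This defines operators $U_\fp^\circ$ on cohomology, which preserve integral classes. The module $\cD$ is that of the parahoric distributions of \cite{BDW}.

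For $j\in\Crit(\lambda)$ there is a non-zero $e_j\in V$ on which $h\in H$ acts by $\Nm(\nu(h))^{-j}\Nm(\det h_2)^\sw$ \cite[\S6.3]{GR}. For invertible $Z$ this forces $e_j(Z)=\Nm(\det Z)^j\,(Z,1)\cdot e_j(1)$. The vector $e_j(1)$ is therefore non-zero. It lies in the $\Nm(\det)^\sw$-eigenspace of the diagonal $\GL_n$ on $V^H$, which is a line by Schur's lemma. As in \cite{BDW} we scale the $e_j$ so that $e_j(1)$ is independent of $j$. Then
\begin{equation}\label{eq:branching}
e_j(Z)=\Nm(\det Z)^j\,\mathbf e(Z),\qquad h\,\mathbf e=\Nm(\det h_2)^\sw\,\mathbf e,
\end{equation}
for a regular function $\mathbf e$ on the invertible matrices.

\subsubsection*{The classical class}
Let $t_0=[F:\Q](n^2+n-1)$. This is the dimension of the orbit $X_H$ of $H_\infty^\circ$ through the base point of $X_G$. The space $\rH^{t_0}(\fg_\infty,K_\infty^\circ;\pi_\infty\otimes V^\vee)$ is a sum of lines $\C\omega^\epsilon$ indexed by the signs $\epsilon$. Fix periods $\Omega^\epsilon\in\C^\times$, for instance those of \cite{GR}, and put $\omega=\sum_\epsilon\omega^\epsilon/\Omega^\epsilon$. Evaluating $\omega$ on a fixed basis of the tangent space of $X_H$ and pairing with $e_j$ gives a vector $W_{\infty,j}\in\pi_\infty$. In
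\[\zeta(j+\tfrac12,W_{\infty,j},\chi_\infty)=e_\infty(\chi,j)/\Omega^\epsilon\]
only one sign $\epsilon$ contributes, and $e_\infty(\chi,j)\neq0$ by Sun's theorem \cite{Sun}. These are the archimedean integrals occurring in \cite{BDW,DJ}. They are evaluated in \cite{JST}, but we use only their non-vanishing.

Let $\phi\in\rH_c^{t_0}(S_K,V^\vee)$ be the class attached to $\omega\otimes\bigotimes_{v\nmid p}W_v^0\otimes\bigotimes_\fp\widetilde W_\fp$. It satisfies $U_\fp^\circ\phi=\alpha_\fp^\circ\phi$. We call $\widetilde\pi$ \emph{non-critical} if $\phi$ lifts to a class in $\rH^{t_0}_c(S_K,\cD)$ which is an eigenvector for the $U_\fp^\circ$ and for the spherical Hecke algebras at almost all places. This does not depend on the choice of non-zero vector in $\pi_f^p$, since a Hecke operator at finitely many places carries one such vector to any other. It therefore follows from non-criticality in the sense of \cite{DJ}. It also holds in non-critical slope by \cite{BW}.

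\subsection{Tempered eigenclasses}
For $\mu\in\cD_0$ put $|\mu|_\beta=\sup_m|\mu(\binom Zm)|/|\binom Zm|_\beta$. By Amice's theorem this is finite exactly when $\mu$ extends to $\cA_\beta$, and it is then the dual norm. Hence $|\mu|_\beta$ is $K_p$-invariant, increases with $\beta$, and satisfies
\begin{equation}\label{eq:contract}
|t_\fp\mu|_{\beta+1_\fp}\leqslant|\mu|_\beta .
\end{equation}
For $\Xi\subset S_p$ let $\cD^\Xi$ be the Banach space of $\mu\in\cD_0$ for which $\sup_\beta p^{-r\cdot\beta}|\mu|_\beta$ is finite, where $\beta$ runs over the vectors supported on $\Xi$. These spaces are stable under $K_p$ and the $t_\fp$, and they decrease from $\cD^\emptyset=\cD_0$ to $\cD^r:=\cD^{S_p}$. An element $\mu$ of the unit ball of $\cD^r$ satisfies $|\mu(f)|\leqslant\|f\|_r$ for all $f\in\cA$.

\begin{lemma}\label{l:invertible}
Let $\fp\notin\Xi$, and let $\widetilde U$ be an $a\times a$ matrix with entries in $\Z[K_pt_\fp K_p]$. Then $\widetilde U-\alpha_\fp^\circ$ is bijective on $(\cD^\Xi/\cD^{\Xi\cup\{\fp\}})^a$.
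\end{lemma}
\begin{proof}
Put $n_b(\mu)=\sup_\beta p^{-r\cdot\beta-br_\fp}|\mu|_{\beta+b1_\fp}$, with $\beta$ supported on $\Xi$. Then $n_0$ is the norm of $\cD^\Xi$, and $\cD^{\Xi\cup\{\fp\}}$ is defined by $\sup_bn_b<\infty$. By \eqref{eq:contract} we have $n_{b+1}(\widetilde Ux)\leqslant|\alpha_\fp^\circ|\,n_b(x)$.

If $y=(\widetilde U-\alpha_\fp^\circ)x$, then $n_{b+1}(x)\leqslant\max\big(n_b(x),p^{r_\fp}n_{b+1}(y)\big)$. This proves injectivity.

Let $\Pi_M$ be the projector which keeps the moments $\mu(\binom Zm)$ with $|m_\fp|\leqslant M$ and sets the others to zero. By \eqref{eq:amice} it maps $\cD^\Xi$ into $\cD^{\Xi\cup\{\fp\}}$, and $n_0((1-\Pi_M)\mu)\leqslant\varepsilon_Mn_1(\mu)$ with $\varepsilon_M\to0$. For large $M$ the operator $(1-\Pi_M)\widetilde U$ thus has norm less than $|\alpha_\fp^\circ|$, so $(1-\Pi_M)\widetilde U-\alpha_\fp^\circ$ is invertible on $(\cD^\Xi)^a$. It agrees with $\widetilde U-\alpha_\fp^\circ$ modulo $(\cD^{\Xi\cup\{\fp\}})^a$, which proves surjectivity.
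\end{proof}

\begin{proposition}\label{p:lift}
If $\widetilde\pi$ is non-critical, then $\phi$ lifts to a class $\Phi\in\rH^{t_0}_c(S_K,\cD^r)$ which is an eigenvector for the $U_\fp^\circ$ and for the spherical Hecke algebras at almost all places.
\end{proposition}
\begin{proof}
We use two standard complexes computing $\rH_c^\bullet(S_K,M)$, both taken relative to the Borel--Serre boundary (see \cite[\S2.1]{Han}). The complex $C(M)$ of adelic singular cochains is exact in $M$, and the Hecke operators act on it and commute. A finite triangulation gives a homotopy equivalent complex with terms $M^a$, on which $U_\fp^\circ$ is induced by matrices with entries in $\Z[K_pt_\fp K_p]$.

Let $\cR$ be the polynomial ring over $L$ in the $U_\fp^\circ$, and let $\fa$ be the ideal generated by the $x_\fp=U_\fp^\circ-\alpha_\fp^\circ$. Let $C_\fa(M)$ be the tensor product over $\cR$ of $C(M)$ with the complexes $[\cR\to\cR[1/x_\fp]]$. It is exact in $M$ and maps naturally to $C(M)$. It is acyclic as soon as one $x_\fp$ is bijective on $\rH_c^\bullet(S_K,M)$. Applying Lemma~\ref{l:invertible} to one prime at a time, we find that $C_\fa(\cD^r)\to C_\fa(\cD_0)$ is a quasi-isomorphism.

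By \eqref{eq:amice} and \eqref{eq:contract}, $\prod_\fp U_\fp^\circ$ is represented by a compact operator on the finite complex for $\cD_0$. Riesz theory writes each $\rH^i_c(S_K,\cD_0)$ as the direct sum of a finite-dimensional $\cR$-module and an $\cR$-module on which $\prod U_\fp^\circ-\prod\alpha_\fp^\circ\in\fa$ is bijective. Its local cohomology at $\fa$ therefore vanishes in positive degrees. By the hypercohomology spectral sequence, $\rH^{t_0}(C_\fa(\cD_0))=\rH^{t_0}_c(S_K,\cD_0)[\fa^\infty]$. We obtain a Hecke-equivariant map
\[\rH^{t_0}_c(S_K,\cD_0)[\fa^\infty]\simeq\rH^{t_0}(C_\fa(\cD^r))\longrightarrow\rH^{t_0}_c(S_K,\cD^r)\]
which lifts the inclusion into $\rH^{t_0}_c(S_K,\cD_0)$. Apply it to the image of the eigenclass given by non-criticality.
\end{proof}

\subsection{Automorphic cycles}
Let $H(F)^+=H(F)\cap H_\infty^\circ$ and orient $X_H$. A \emph{cycle} is a function $z:H(F)^+\backslash G(\A_f)\to\cA$ which satisfies $z(gk)=k_p^{-1}z(g)$ for $k\in K$ and is supported on finitely many double cosets. Equivalently, it is a flat section, supported on finitely many components, over the oriented $t_0$-manifold
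\[Y_K=H(F)^+\backslash\big(X_H\times G(\A_f)/K\big).\]
Each component of $Y_K$ maps properly to $S_K$ (see \cite[\S2]{DJR}), so we can define $\Ev(\Phi,z)=\int_{Y_K}\langle\Phi,z\rangle$. A multiple of $\Phi$ has coefficients in the unit ball of $\cD^r$. Hence there is a constant $c_2$ such that for all cycles
\begin{equation}\label{eq:bound}
|\Ev(\Phi,z)|\leqslant c_2\max_g\|z(g)\|_r .
\end{equation}

Write $[g,a]$ for the $K$-equivariant function supported on $gK$ with value $a$ at $g$. Let $U^\circ$, $t$ and $\alpha$ be the products over $\fp$ of the $U_\fp^\circ$, $t_\fp$ and $\alpha_\fp$. The projection formula for the two finite covers of $Y_K$ in the Hecke correspondence gives
\begin{equation}\label{eq:adjoint}
\Ev((U^\circ)^b\Phi,z)=\Ev(\Phi,U_b^*z),\qquad U_b^*[g,a]=\sum_{Z\in M_n(\cO_p/p^b)}\big[gu(-Z)t^b,\ a(Z+p^b\,\cdot\,)\big].
\end{equation}

Put $C=\prod_\fp C_\fp$, $F_T=\prod_{v\in T}F_v$, $\Lambda_T=\prod_{v\in T}\Lambda_v$ and $\cY_T=\prod_{v\in T}\cY_v$. For a test function $f$ on $\Gal_{Tp}$, $h\in H(\A_f)$ and $X\in M_n(F_T)$, define $a_f(h,X)\in\cA$ by
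\[a_f(h,X)(Z)=\hat\eta(\det h_2)^{-1}\,\one_C(Z)\,\mathbf e(Z)\int_{\cY_T}f\Big(\frac{\nu(h)\det Z}{\det Y}\Big)\psi(-\tr XY)\,dY.\]
This is left $H(F)^+$-invariant in $h$. It is $\Lambda_T$-periodic in $X$ and vanishes for $X$ outside a fixed compact set. For $k=(k_1,k_2)\in K_H$, the substitution $Y\mapsto k_2^{-1}Yk_1$ and \eqref{eq:branching} give
\[a_f(hk,k_1^{-1}Xk_2)=k_p^{-1}a_f(h,X).\]
Therefore
\[z_f=\sum_{h\in H(\A_f)/K_H}\ \sum_{X\in M_n(F_T)/\Lambda_T}[hu(X),a_f(h,X)]\]
is a well-defined cycle. Its terms have disjoint supports, because $K\cap Q(\A_f)=K_H\cdot(K\cap N(\A_f))$. We set
\[\cL_T(f)=c_3\Ev(\Phi,z_f),\]
where $c_3\neq0$ is a constant independent of $T$, to be fixed below.

\subsection{Proof of Theorem~\ref{t:main}}
\subsubsection{Growth}
No prime of $T$ divides $p$, so compact open subsets of $\cY_T$ have $p$-integral volume. The integral in $a_f(h,X)$ is thus a finite combination, with $p$-integral coefficients, of functions $Z\mapsto f(y\det Z)$. By \eqref{eq:norm} we get $\|a_f(h,X)\|_r\leqslant\|\one_C\mathbf e\|_r\|f\|_r$. Now (ii) follows from \eqref{eq:bound}.

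\subsubsection{Interpolation}
Let $\kappa=\chi\chi_{\cyc}^j$ and $\xi(h)=(\chi|\cdot|^j)(\nu(h))\,\eta(\det h_2)^{-1}$. With $c_\chi=\prod_{v\in T}c_{\chi_v}$ we have
\[a_\kappa(h,X)(Z)=\kappa(\nu(h))\hat\eta(\det h_2)^{-1}c_\chi(X)\,\one_C(Z)\chi_p(\det Z)\,e_j(Z).\]
For large $b$ the cycle $U_b^*z_\kappa$ therefore takes values in $V$, and by \eqref{eq:adjoint}
\[\Ev(\Phi,z_\kappa)=(\lambda(t)\alpha)^{-b}\Ev(\phi,U_b^*z_\kappa).\]
We pass from the $p$-adic local system to the complex one by replacing $z(g)$ with $g_pz(g)$. We have
\[e_j(Z+p^b\,\cdot\,)=\lambda(t)^b(u(-Z)t^b)^{-1}e_j,\qquad\kappa(\nu(h))\hat\eta(\det h_2)^{-1}h_pe_j=\xi(h)e_j.\]
Hence $(\lambda(t)\alpha)^{-b}U_b^*z_\kappa$ becomes
\[\sum_h\xi(h)\sum_Xc_\chi(X)\ \alpha^{-b}\!\!\sum_{Z\in C\bmod p^b}\!\!\chi_p(\det Z)\,\one_{hu(X)u(-Z)t^bK}\cdot e_j.\]
The class $\phi$ is represented by a rapidly decreasing form, which computes the integrals over $Y_K$ (see \cite[\S6]{GR}, \cite[\S4]{DJR}). Unfolding the sum over $h$ gives an integral over $H(F)^+\backslash(X_H\times H(\A_f)/K_H)$. Up to a non-zero constant depending only on $K$ and the measures, it equals
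\[\int_{Z_G(\A)H(F)\backslash H(\A)}\varphi(h)\xi(h)\,dh,\]
where $\varphi\in\pi$ has Shalika function
\[W_{\infty,j}\otimes\bigotimes_{v\in T}W_v^{\chi_v}\otimes\bigotimes_{\fp\in S_p}\widetilde W_\fp^{\chi_\fp}\otimes\bigotimes_{v\notin T\cup S_p}W_v^0 .\]
By \cite[Prop.~2.3]{FJ} this period is the value at $s=j+\frac12$ of the analytic continuation of the product of the local zeta integrals. Lemma~\ref{l:tame} and Proposition~\ref{p:wild} now give (i), for a suitable choice of $c_3$.

\subsubsection{Norm relations}
We use local multiplicity one, an idea of Loeffler--Skinner--Zerbes \cite{LSZ}. Let $v\notin T\cup S_p$ be a prime with $m_v=0$ at which $\Phi$ is a spherical eigenvector, and write $G_v=G(F_v)$ and $H_v=H(F_v)$. Let $\mathbf H$ be the direct limit of the spaces $\rH^{t_0}_c(S_{K^vK'_v},\cD^r)\otimes_L\overline\Q_p$, over the open subgroups $K_v'\subset K_v$ containing $Z_G(\cO_v)$.

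The $G_v$-module generated by $\Phi$ in $\mathbf H$ is a quotient of the universal spherical module with the Hecke eigenvalues of $\pi_v$. The Iwahori invariants of that module have dimension $(2n)!$ by Bernstein's presentation \cite{HKP}. The same holds for its quotient $\pi_v$, which is generic and hence a full principal series. By \cite{Bor} the two are equal. So there is a $G_v$-map $\pi_v\to\mathbf H$ sending $W_v^0$ to $\Phi$.

Let $\kappa$ be a character of $\Gal_{Tp}$, and put $\xi_v(h)=\kappa_v(\nu(h))\eta_v(\det h_2)^{-1}$. The cycles defining $\cL_T(\kappa)$ and $\cL_{T\cup\{v\}}(\kappa)$ have the form $\theta_0\otimes z^v$ and $\theta_1\otimes z^v$, with the same function $z^v$ on $G(\A_f^v)$. Here $\theta_0$ and $\theta_1$ lie in the compact induction of $\xi_v$ to $G_v$:
\[\theta_0=\sum_{h\in H_v/H(\cO_v)}\xi_v(h)\one_{hK_v},\qquad\theta_1=\sum_{h\in H_v/H(\cO_v)}\ \sum_{X\bmod\Lambda_v}\xi_v(h)c_{\kappa_v}(X)\one_{hu(X)K_v}.\]
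For any $\theta$ in this induction, $\theta\otimes z^v$ is a cycle of some level $K^vK_v'$. The pairing $\operatorname{vol}(K_v')\Ev(\,\cdot\,,\theta\otimes z^v)$ is independent of $K'_v$ and is $G_v$-invariant. By Frobenius reciprocity its restriction to $\pi_v$ has the form $\int_{H_v\backslash G_v}\theta(g)\ell(gW)dg$ with $\ell\in\Hom_{H_v}(\pi_v,\xi_v^{-1})$. After rescaling $\ell$,
\[\cL_T(\kappa)=\ell(W_v^0),\qquad\cL_{T\cup\{v\}}(\kappa)=\ell(W_v^{\kappa_v}).\]

By \cite[Thm.~B]{CS}, this $\Hom$ space has dimension at most one for all but countably many characters of $H_v$. So for all but countably many values of $\kappa(\varpi_v)$, the form $\ell$ is a multiple of $\zeta(\frac12,\,\cdot\,,\kappa_v)$, and (iii) follows from Lemma~\ref{l:tame}. For arbitrary $\kappa$, the relation thus holds for $\kappa\langle\chi_{\cyc}\rangle^s$ with $s\in\Z_p$ outside a countable set. By continuity it holds at $s=0$.\qed

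\section{Uniqueness and applications}\label{s:unique}

In this section we use only the properties (i)--(iii) of the family, together with the Galois representation of $\pi$.

\subsection{Auxiliary primes}
By \cite[Thm.~2.1.1]{BLGGT} there is a semisimple representation $\rho:\Gal_F\to\GL_{2n}(L)$ with $\det(1-X\rho(\mathrm{Frob}_v))=P_v(X)$ for almost all $v$. In particular these $P_v$ have $p$-integral coefficients. The eigenvalues of $\rho(\mathrm{Frob}_v)$ have complex absolute value $q_v^{-(\sw+1)/2}$. If $\chi_{\cyc}$ is given weight $1$, then $\rho$ is Hodge--Tate with weights $\lambda_{\sigma,i}+n+1-i$. These are greater than $(\sw+1)/2$ for $i\leqslant n$ and smaller for $i>n$.

Let $A\simeq\Z^a$ be the group of totally positive $p$-units of $F$, and let $\Kum:\Gal_{F^{\mathrm{ab}}}\to\Hom(A,\Z_p(1))$ be the Kummer map.

\begin{lemma}\label{l:tau}
There are $\tau_1,\dots,\tau_a\in\Gal_{F^{\mathrm{ab}}}$ such that the $\Kum(\tau_i)$ are linearly independent over $\Z_p$ and $\Delta=\prod_i\det(1-\rho(\tau_i))$ is non-zero.
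\end{lemma}
\begin{proof}
Let $\fg\supset\fg'$ be the Lie algebras of the images of $\Gal_F$ and $\Gal_{F^{\mathrm{ab}}}$ under $\rho\oplus\chi_{\cyc}$. The group $\Gal_F$ acts semisimply on $\fg$ and trivially on $\fg/\fg'$. Hence $\fg=\fg'+\mathfrak z$, where $\mathfrak z$ is the space of invariants.

An element $Y\in\mathfrak z$ acts by a scalar on each absolutely irreducible constituent $\rho_i$ of $\rho$. The character $\det\rho_i$ is Hodge--Tate and $F$ is totally real, so up to a character of finite order it is a power of $\chi_{\cyc}$. By purity the exponent is $\frac{\sw+1}2\dim\rho_i$. It follows that $d\rho(Y)=\frac{\sw+1}{2}d\chi_{\cyc}(Y)$.

By Sen's theorem \cite{Sen}, $\fg\otimes\C_p$ contains the Hodge--Tate operator $\Theta$. Write $\Theta=\Theta'+Y$ with $\Theta'\in\fg'\otimes\C_p$ and $Y\in\mathfrak z\otimes\C_p$. Then $d\chi_{\cyc}(Y)=1$, so $d\rho(\Theta')=d\rho(\Theta)-\frac{\sw+1}2$ is invertible. Thus $\det d\rho$ is a non-zero polynomial on $\fg'$.

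The image of $\Kum$ is open. Otherwise a non-zero element of the torsion-free submodule $A\otimes\Z_p$ of $\rH^1(F,\Z_p(1))$ would come from $\rH^1(F^{\mathrm{ab}}/F,\Z_p(1))$, and this group is killed by every $\chi_{\cyc}(g)-1$.

The Lie algebra of the image of $(\rho,\Kum)$ therefore surjects onto both $\fg'$ and $\Hom(A,\Q_p(1))$. A Zariski generic $a$-tuple $(X_i)$ in it has every $d\rho(X_i)$ invertible and has independent Kummer components. Take the $X_i$ small, and take $\tau_i$ mapping to $\exp X_i$.
\end{proof}

Let $D=\prod_\fp D_\fp$, where $D_\fp$ is the pro-$p$ completion of $F_\fp^\times$.

\begin{proposition}\label{p:primes}
Let $\kappa$ be a character of $\Gal_{Tp}$. There are sets $T_m$ of $a$ primes outside $T\cup S_p$, with $q_v\equiv1\bmod p^m$ for $v\in T_m$, such that:
\begin{enumerate}
\item $\prod_{v\in T_m}P_v(\kappa(\varpi_v))\to\Delta$ as $m\to\infty$;
\item if $\Gamma_m$ is the maximal pro-$p$ quotient of $\Gal_{T_mp}$, the kernel of $D\to\Gamma_m$ lies in the image of $p^m(A\otimes\Z_p)$.
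\end{enumerate}
\end{proposition}
\begin{proof}
The extension cut out by $\rho$, $\kappa$ and all $p$-power roots of elements of $A$ is unramified almost everywhere. By Chebotarev's theorem choose distinct primes $v_{1,m},\dots,v_{a,m}$ whose Frobenius elements in it tend to $\tau_1,\dots,\tau_a$ as $m\to\infty$. Since $\kappa(\tau_i)=1$, this gives (1).

Choose $m_0$ such that the span of the $\Kum(\tau_i)$ contains $p^{m_0}\Hom(A,\Z_p(1))$. We may require the Frobenius of $v_{i,m}$ to act like $\tau_i$ on all $p^{m+m_0}$-th roots of elements of $A$, including the roots of unity. Writing $k_v$ for the residue field, class field theory gives an exact sequence
\[A\otimes\Z_p\longrightarrow D\times\prod_{v\in T_m}(k_v^\times\otimes\Z_p)\longrightarrow\Gamma_m .\]
If $x\in A\otimes\Z_p$ is trivial in each $k_v^\times\otimes\Z_p$, then $\Kum(\tau_i)(x)\equiv0\bmod p^{m+m_0}$ for all $i$. Hence $x$ is divisible by $p^m$.
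\end{proof}

For large $m$ the set $T_m$ avoids any given finite set of primes, so (iii) applies to it.

\subsection{Proof of Theorem~\ref{t:unique}}

\begin{proposition}\label{p:limit}
Let $\kappa$ be a character of $\Gal_{Tp}$ accessible from $\cC$. There are test functions $f_m$ on $\Gal_{(T\cup T_m)p}$ such that every family satisfying \textup{(ii)} and \textup{(iii)} has
\[\cL_T(\kappa)=\Delta^{-1}\lim_{m\to\infty}\cL_{T\cup T_m}(f_m).\]
Each $f_m$ is a linear combination of characters $\chi\chi_{\cyc}^j$, with $\chi$ of finite order and $j\in\cC$, which have the form $\kappa\theta$ for a character $\theta$ of $\Gamma_m$.
\end{proposition}
\begin{proof}
By (iii) and Proposition~\ref{p:primes}(1), $\cL_{T\cup T_m}(\kappa)$ tends to $\Delta\cL_T(\kappa)$. By (ii) it suffices to find $f_m$ of the stated form with $\|f_m-\kappa\|_r\to0$.

Let $\kappa_p$ be the restriction of $\kappa$ to $\cO_p^\times$. Fix $b=\sum_\xi b_\xi\xi\in\cB$, where $\xi$ runs over finitely many characters $\chi\Nm^j$. Let $\cU\subset D$ be the pro-$p$ part of $\cO_p^\times$, and let $A_0\subset A$ be the group of totally positive units. By Proposition~\ref{p:primes}(2), and by considering valuations above $p$, the kernel of $\cU\to\Gamma_m$ lies in the image of $p^m(A_0\otimes\Z_p)$. Both $\kappa_p$ and each $\xi$ have finite order on $A_0$. For large $m$ the characters $\xi\kappa_p^{-1}$ of $\cU$ therefore factor through the image of $\cU$ in $\Gamma_m$, which is open.

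Choose representatives $y_i$ for the cosets of this image, and define a function $g$ on $\Gamma_m$ by $g(y_ix)=b(x)/\kappa_p(x)$ for $x\in\cU$. Then $g$ is a combination of characters $\theta$ of $\Gamma_m$ extending the $\xi\kappa_p^{-1}$. Each $\kappa\theta$ agrees near $1$ in $\cO_p^\times$ with some $\Nm^j$, $j\in\cC$, so it is $\chi_{\cyc}^j$ times a character of finite order.

Put $f=\kappa g$. On every coset of $\cU$ the function $f-\kappa$ is a unit multiple of a translate of $(b-\kappa_p)\one_\cU$. Hence
\[\|f-\kappa\|_r\leqslant\|\one_\cU\|_r\,\|b-\kappa_p\|_r .\]
By Theorem~\ref{t:local}(1) the right side can be made arbitrarily small. We obtain the $f_m$ by letting $b$ vary slowly enough with $m$.
\end{proof}

With $\cC=\Crit(\lambda)$, the numbers $\cL_{T\cup T_m}(f_m)$ are given by (i). This proves the first assertion of Theorem~\ref{t:unique}.

Now let $\kappa$ be a character of $\Gal_p$ which is not accessible, and take the form $\mu$ given by Theorem~\ref{t:local}(2) for $\kappa_p$. Let $S$ be a finite set outside which the $P_v$ are $p$-integral, and let $[\varpi_v]$ denote translation by $\varpi_v$. Define
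\[\mu_T(f)=\mu\Big(\Big(\prod_{v\in T\smallsetminus S}P_v([\varpi_v])f\Big)\Big|_{\cO_p^\times}\Big).\]
This family satisfies (ii) and (iii). It vanishes on every character occurring in (i), and $\mu_\emptyset(\kappa)\neq0$. The families $\cL_T+c\mu_T$ therefore satisfy (i)--(iii) and take every value at $\kappa$.

Assertion (a) follows because the characters on the cyclotomic line have all their weights equal. Assertion (b) follows because a distribution is determined by its values on continuous characters.\qed

\subsection{Proof of Corollary~\ref{c:applications}}
(a) Let $E$ be the set of the $e$ primes in question, let $\kappa=\chi\chi_{\cyc}^j$, and let $\ell=\log\chi_{\cyc}$. We must show that $\cL_T(\kappa\ell^i)=0$ for $i<e$. Differentiate (iii) for the character $\kappa\langle\chi_{\cyc}\rangle^s$ at $s=0$. As $\log q_v$ tends to $0$ for $v\in T_m$, so do the derivatives of the Euler factors, and we get
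\begin{equation}\label{eq:derivlimit}
\Delta\,\cL_T(\kappa\ell^i)=\lim_{m\to\infty}\cL_{T\cup T_m}(\kappa\ell^i).
\end{equation}

Let $\ell_\fp:D_\fp\to\Z_p$ be the restriction of $\ell$. For $z\in\Z_p$ let $\{z\}_m$ be its representative modulo $p^m$ in $\Z\cap[0,p^m)$. By Proposition~\ref{p:primes}(2), the integer $\{\ell_\fp(x_\fp)\}_m$ depends only on the image of $x\in D$ in $\Gamma_m$. Letting $y$ run over representatives of the cosets of the image of $D$, we define a locally constant function on $\Gamma_m$ by
\[\ell_m(yx)=\ell(y)+\sum_{\fp\in S_p}\{\ell_\fp(x_\fp)\}_m .\]
On a coset of $\cO_p^\times$ the difference $\ell-\ell_m$ is a sum of functions of the single variables $x_\fp$, each with $|\cdot|_{m1_\fp}\leqslant p^{-m}$. Hence $\|\ell-\ell_m\|_r\ll\max_\fp p^{(r_\fp-1)m}$, which tends to $0$. By \eqref{eq:norm} and (ii) we may replace $\ell$ by $\ell_m$ on the right side of \eqref{eq:derivlimit}.

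Since $i<e$, each monomial in the expansion of $\ell_m^i$ omits the term at some $\fp\in E$, and so is invariant under $D_\fp$. It is thus a combination of finite order characters $\theta$ with $\theta_\fp=1$. For these $e_\fp(\chi\theta,j)=e_\fp(\chi,j)=0$, so $\cL_{T\cup T_m}(\kappa\theta)=0$ by (i). Hence the limit is zero.

(b) The centre is $j_0+\frac12$, where $j_0=-\sw/2$. Since $\Crit(\lambda)$ is an interval symmetric about $j_0$, it contains $j_0+1$. Fix a prime $v_0\nmid p$. Choose a finite order character $\chi_0$ of some $\Gal_{Tp}$ which is ramified at $v_0$, and so ramified at each $\fp$ that the $L$-factors entering $e_\fp$ are trivial. Then $e_\fp(\chi_0,j_0+1)$ is the inverse of an $\varepsilon$-factor and is non-zero. The point $j_0+\frac32$ lies in the region of absolute convergence, so (i) gives $\cL_T(\kappa)\neq0$ for $\kappa=\chi_0\chi_{\cyc}^{j_0+1}$.

Since $I=\emptyset$, the character $\kappa$ is accessible from $\{j_0\}$. By Proposition~\ref{p:limit} there is a character $\chi\chi_{\cyc}^{j_0}=\kappa\theta$ at which some $\cL_{T\cup T_m}$ does not vanish. By (i) we have $L(\pi\otimes\chi,j_0+\frac12)\neq0$. As $\theta$ is unramified at $v_0$, the character $\chi$ is ramified there. Varying $v_0$ gives infinitely many $\chi$.\qed

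\end{document}
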